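\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On dissipative solutions of the Camassa-Holm equation\\ beyond the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local regularity of initial data that dissipative solutions of the Camassa-Holm equation require. The datum must be locally absolutely continuous, and only the positive part of its slope must be locally square integrable. For such data of sublinear growth we prove global existence, uniqueness and continuous dependence among sublinear solutions, and we compute the initial layer produced by downward jumps. We then remove the growth assumption on the solution. Uniqueness holds for all data whose local size is bounded by $\kappa(|x|)$ if and only if $\int^\infty dR/(R\kappa(R))=\infty$.
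\end{abstract}
{\bf MSC Classification 2020:} 35A02, 35Q53, 35L65, 37K10

\section{Introduction}

The Camassa-Holm equation \cite{CH},
\[
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\]
is a shallow water model with both solitons and breaking waves. After breaking it is read as
\begin{equation}\label{CH}
u_t+(u^2/2)_x+P_x=0,\qquad P=\tfrac12e^{-|x|}*\big(u^2+\tfrac12u_x^2\big),\qquad u(0,\cdot)=u_0 .
\end{equation}
Weak solutions are not unique, so a selection rule is needed. Xin and Zhang \cite{XZ} proved that every $u_0\in H^1(\R)$ has a continuous weak solution such that
\begin{equation}\label{classical}
u_x\le C(1+1/t),\qquad \|u(t,\cdot)\|_{H^1}\le\|u_0\|_{H^1}\qquad\text{for all }t>0 .
\end{equation}
Semigroups of such dissipative solutions were built by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}. Jamr\'oz \cite{J1} proved that \eqref{classical} singles out one solution. Grunert \cite{Gr} gave another uniqueness proof, for $H^1$ data with slope bounded above. Dissipative solutions with nonzero limits at infinity were constructed in \cite{GHR}, and conservative solutions with irregular step-like data in \cite{EK}.

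In all these works the datum is locally in $H^1$ and the behaviour of the solution at infinity is prescribed. We ask how much of this is needed. We therefore start from a definition that requires only the integrability of the terms in \eqref{CH}.

\begin{definition}[Weak solutions]
Let $u_0\in\mathcal D'(\R)$ and $0<T\le\infty$. A function $u$ is a \emph{weak solution} on $[0,T)$ if
\begin{itemize}
\item $\int_0^t\int_\R e^{-|x|}(u^2+u_x^2)\,dx\,ds<\infty$ for every $t<T$,
\item $\iint\big(u\varphi_t+(u^2/2+P)\varphi_x\big)\,dx\,dt+\langle u_0,\varphi(0,\cdot)\rangle=0$ for all $\varphi\in C_c^\infty([0,T)\times\R)$.
\end{itemize}
It is \emph{sublinear} if $u(s,x)=o(|x|)$ as $|x|\to\infty$, uniformly for $s\le t$, for every $t<T$.
\end{definition}

\begin{definition}[Dissipative solutions]
A weak solution is an \emph{Oleinik solution} if $u_x$ is bounded above on compact subsets of $(0,T)\times\R$. It is \emph{dissipative} if, in addition, $(u_x(t,\cdot))_+^2\,dx\rightharpoonup(u_0')_+^2\,dx$ as Radon measures when $t\to0$.
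\end{definition}

Theorem \ref{T1} shows that the last condition makes sense. Solutions satisfying \eqref{classical} are dissipative, because the energy inequality forces $u(t,\cdot)\to u_0$ strongly in $H^1$.

We call $(u_0,\sigma)$ an \emph{admissible pair} if
\begin{equation}\label{adm}
u_0\in W^{1,1}_{loc}(\R),\qquad (u_0')_+\in L^2_{loc}(\R),
\end{equation}
and $\sigma$ is a nonnegative singular Radon measure. We measure its size by
\[
\nu(R):=\sup_{|x|\le R}\Big(|u_0(x)|+\mu_0([x-1,x+1])^{1/2}\Big),\qquad \mu_0:=(u_0')_+^2\,dx+\sigma .
\]
When no measure is mentioned, $\sigma=0$. The negative part of the slope does not enter $\nu$.

\begin{theorem}\label{T1}
\begin{enumerate}[i)]
\item Every Oleinik solution is continuous on $[0,T)\times\R$, and $u(t,\cdot)$ satisfies \eqref{adm} for every $t\ge0$. There is an admissible pair $(u_0,\sigma)$, called the \emph{trace} of $u$, such that $(u_x(t,\cdot))_+^2\,dx\rightharpoonup\mu_0$ as $t\to0$.
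\item Every admissible pair with $\nu(R)=o(R)$ is the trace of a sublinear Oleinik solution $u$ on $[0,\infty)$. Any sublinear Oleinik solution with this trace is a restriction of $u$. Moreover $\sup|u|\le5\sup\nu$.
\end{enumerate}
\end{theorem}

Thus the dissipative solutions are those with $\sigma=0$, and $\sigma$ describes all the freedom left when the energy condition is dropped. The next theorem says when the word ``sublinear'' can be removed.

\begin{theorem}\label{T2}
Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\kappa(R)=o(R)$.
\begin{enumerate}[i)]
\item If
\begin{equation}\label{osg}
\int_1^\infty\frac{dR}{R\,\kappa(R)}=\infty,
\end{equation}
then every Oleinik solution whose trace has $\nu\le\kappa$ is sublinear. In particular, every admissible $u_0$ with $\nu\le\kappa$ has exactly one dissipative solution.
\item If \eqref{osg} fails, there is a locally Lipschitz $u_0$ with $\nu\le\kappa$ that has two global dissipative solutions. They differ on every interval $[0,t]$, $t>0$.
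\end{enumerate}
\end{theorem}

For example, \emph{a periodic or compactly supported distribution $u_0$ has a dissipative solution if and only if it satisfies \eqref{adm}, and the solution is then global and unique.} A datum equal to $-\sgn(x)/\log(1/|x|)$ near the origin is allowed, although it lies in no $H^s_{loc}$ with $s>1/2$. At infinity, growth like $\log|x|$ preserves uniqueness and growth like $\log^{1+\eps}|x|$ can destroy it. The theorem of \cite{J1} is contained in the case of constant $\kappa$. The condition $\nu(R)=o(R)$ cannot be relaxed to $O(R)$, since $u_0=-x$ has no global weak solution (Lemma \ref{L_V}).

The last theorem gives continuous dependence. It also describes what happens to downward jumps, which \eqref{adm} excludes.

\begin{theorem}\label{T3}
Let $u^n$ be the sublinear dissipative solutions with data $u_0^n$ of size $\nu_n\le\kappa$, where $\kappa\ge1$ is nondecreasing and $\kappa(R)=o(R)$. Suppose that
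\[
u_0^n\to u_0\ \text{ in }L^1_{loc},\qquad (u_0^n)'\to g\ \text{ a.e.},\qquad ((u_0^n)')_+\to g_+\ \text{ in }L^2_{loc}.
\]
Then $\eta:=g\,dx-\partial_xu_0$ is a nonnegative measure, and $u^n$ converges, locally uniformly in $(0,\infty)\times\R$, to the sublinear dissipative solution with datum
\[
\bar u_0=u_0-\partial_x\big(\tfrac12e^{-|x|}*\eta\big).
\]
If $\eta=0$, the convergence is locally uniform in $[0,\infty)\times\R$.
\end{theorem}

For mollifications of the jump $-\sgn x$ this gives $\bar u_0=-\sgn(x)(1-e^{-|x|})$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & $u_0\in H^1(\R)$ & $u_0$ as in \eqref{adm}\\ \hline
Existence & \cite{XZ} & Theorem \ref{T1}\\ \hline
Uniqueness & \cite{J1}, see also \cite{Gr} & Theorems \ref{T1} and \ref{T2}\\ \hline
Continuous dependence & \cite{BC} with \cite{J1} & Theorem \ref{T3}\\ \hline
\end{tabular}
\caption{Well-posedness of dissipative solutions in the energy space and beyond it.}
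\end{table}

Of the results above we use only the existence theorem of \cite{XZ}. We comment on the proof and on the origin of its ideas.
\begin{enumerate}[i)]
\item As in \cite{Da,BCZ,J1}, we describe an arbitrary solution along its characteristics. The square root of the Jacobian of the flow solves a linear equation, a device used in \cite{LP}. Its polar coordinates are essentially the variables of \cite{BC}, where the transversality of breaking is also exploited. For finite-energy solutions $\sigma$ is the accretion measure of \cite{J2}, which is shown there to be singular.
\item The reason one can go below $H^1$ is that a slope $-M$ carries energy $M^2$ but survives only for a time of order $1/M$. Its total effect on $P$ is of order $M$. We use a distance between Lagrangian states that has this scaling.
\item In place of energy estimates we use a one-sided Riccati inequality derived from the Lax pair of \cite{CH}. For conservative solutions the spectral problem gives related bounds \cite{EK}. The one-sided version survives dissipation and tolerates large negative slopes. It holds to the left of suitable curves, and Theorem \ref{T2} rests on showing that these curves do not escape to infinity when followed backwards.
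\end{enumerate}

Section \ref{S2} treats characteristics and traces, and Section \ref{S3} the convergence of solutions. Sections \ref{S4} and \ref{S5} contain the a priori bounds. In Section \ref{S6} we complete the proofs of the positive results, and in Section \ref{S7} we construct the counterexample.

\section{Characteristics and initial traces}\label{S2}

The transformations $u\mapsto-u(t,-x)$ and $u\mapsto\lambda u(\lambda t,x)$, $\lambda>0$, preserve all our classes of solutions. The first preserves $\nu$ and the second multiplies it by $\lambda$. For a weak solution put
\[
f:=u^2-P,\qquad w:=u-u_x,\qquad W(t,x):=\int_{-\infty}^xe^{x'-x}w^2(t,x')\,dx'.
\]
For a.e.\ $t$ we have $P-P_x=\int_{-\infty}^xe^{x'-x}(u^2+\frac12u_x^2)\,dx'$. Integration by parts and reflection give the familiar relations (see e.g.\ \cite{Co})
\begin{equation}\label{P1}
P_{xx}=-f-\tfrac12u_x^2,\qquad P-P_x=\tfrac12(u^2+W),\qquad P+P_x\ge\tfrac12u^2 .
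\end{equation}
The last one is an equality at $x$ if $u+u_x=0$ to the right of $x$. Furthermore $P(\cdot,0)\in L^1_{loc}[0,T)$ and
\begin{equation}\label{P2}
f\le\tfrac12u^2\le P,\qquad |P_x|\le P,\qquad P(t,x)\le e^{|x-x'|}P(t,x'),\qquad \int_{x-1}^{x+1}u_x^2\le CP(t,x).
\end{equation}

A superscript $\eps$ denotes mollification in $x$ at scale $\eps$. If $v=u$ or $v=u^\eps$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{comm}
|vg^\eps-(ug)^\eps|(t,x)\le C\|u_x(t,\cdot)\|_{L^2(x-\eps,x+\eps)}\|g(t,\cdot)\|_{L^2(x-\eps,x+\eps)} .
\end{equation}
For $g\in L^2_{loc}([0,T)\times\R)$ this tends to zero locally in $L^1_tL^\infty_x$, by dominated convergence.

A \emph{characteristic} is a solution of $\dot\gamma=u(t,\gamma)$. The second part of the next lemma goes back to Dafermos \cite{Da}.

\begin{lemma}\label{L_cont}
Every weak solution has a representative that is continuous on $[0,T)\times\R$ and equals $u_0$ at $t=0$. Along every characteristic, $u$ is absolutely continuous and $\frac d{dt}u(t,\gamma)=-P_x(t,\gamma)$.
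\end{lemma}

\begin{proof}
Fix $t_1<T$ and $R$. By \eqref{P2} and \eqref{comm} there is $\lambda\in L^1(0,t_1)$ such that, for $\eps\le1$ and $|x|\le R$,
\[
|u^\eps|^2+\|u^\eps_x\|^2_{L^2(-R,R)}+|u^\eps_t+u^\eps u^\eps_x|\le\lambda(t).
\]
Let $I$ be a time interval of small length $\delta$. Put $\omega=\int_I\lambda$ and pick $t'\in I$ with $\lambda(t')\le\omega/\delta$. During $I$ the integral curves of $u^\eps$ move by at most $\sqrt{\delta\omega}$, and $u^\eps$ changes along them by at most $\omega$. Following them to time $t'$, with $\delta$ fixed, we find $|u^\eps|\le C$ for $|x|\le R-1$. So the curves in fact move by at most $C\delta$. For $|x|\le R-2$, the oscillation of $u^\eps$ on $I\times[x,x+\delta]$ is therefore at most
\[
2\omega+C\sqrt{\delta\lambda(t')}\le2\omega+C\sqrt\omega .
\]
Hence the $u^\eps$ are equicontinuous, which proves the first claim. For the second, let $\eps\to0$ in $\frac d{dt}u^\eps(t,\gamma)=-P_x^\eps+uu_x^\eps-(uu_x)^\eps$.
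\end{proof}

\begin{definition}
A \emph{particle driven by} $f\in L^1(t_0,t_1)$ is a pair $(a,b)$ that is either identically zero or is obtained as follows. It solves
\begin{equation}\label{part}
\dot a=b/2,\qquad\dot b=fa,
\end{equation}
with $a(t_0)>0$ or $a(t_0)=0<b(t_0)$, up to the first time $\tau>t_0$ at which $a=0$. If there is such a time, the particle \emph{breaks}, and $(a,b)=(0,0)$ for $t\ge\tau$.

A \emph{representation} of $u$ is a family of characteristics $y(\cdot,\xi)$, nondecreasing in the label $\xi$, with the following property. For every $t$ the functions $y$ and $U:=u(t,y)$ are locally absolutely continuous in $\xi$, and
\begin{equation}\label{rep}
y_\xi=a^2,\qquad U_\xi=ab,
\end{equation}
where $(a,b)(\cdot,\xi)$ is, for a.e.\ $\xi$, a particle driven by $f(t,y(t,\xi))$, and $b_+^2$ is locally integrable in $\xi$.
\end{definition}

At breaking $b(\tau-)<0$. Thus $a$, $ab$ and $b_+$ are absolutely continuous in time, and by \eqref{P2}
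\begin{equation}\label{onesided}
\tfrac d{dt}(a^2+b_+^2)=ab+2fab_+\le\tfrac12(1+U^2)(a^2+b_+^2).
\end{equation}
Since $U_\xi=0$ wherever $y_\xi=0$, a change of variables shows that $u(t,\cdot)$ is locally absolutely continuous on the range of $y(t,\cdot)$, with $u_x(t,y)=b/a$ a.e.\ on $\{a>0\}$.

\begin{lemma}\label{L_family}
Let $u$ be an Oleinik solution. A family of characteristics $y:[t_0,t_1]\times[\xi_-,\xi_+]\to\R$, $t_0\ge0$, that is Lipschitz and nondecreasing in $\xi$ is a representation.
\end{lemma}

\begin{proof}
Let $Q=P_x(t,y)$. For a.e.\ $t$ the chain rule gives $U_\xi=u_x(y)y_\xi$ and $Q_\xi=-(f+\frac12u_x^2)(y)y_\xi$. Both are integrable over the rectangle. By Fubini's theorem we may differentiate $y_t=U$ and $U_t=-Q$ in $\xi$. So $U(t,\cdot)$ is absolutely continuous for every $t$, and for a.e.\ $\xi$ the functions $r=y_\xi$ and $p=U_\xi$ satisfy
\[
\dot r=p=u_x(y)r,\qquad \dot p=fr+\frac{p^2}{2r}\mathbf 1_{\{r>0\}} .
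\]
The Oleinik condition gives $\dot r\le Cr$ locally in $t>0$. Hence, if $r$ vanishes at a positive time, then $r=p=0$ afterwards. Before that time $a=\sqrt r$ and $b=p/a$ solve the linear system \eqref{part}, so they extend continuously to $t_0$.
\end{proof}

\begin{proposition}\label{P_rep}
Let $u$ be an Oleinik solution. The maximal characteristics starting at $t=0$ can be labelled by $\xi\in\R$ so that they form a Lipschitz representation on every rectangle $[0,t]\times[\xi_-,\xi_+]$ on which they exist, and
\begin{equation}\label{norm}
a_0^2+(b_0)_+^2=1\quad\text{a.e.}
\end{equation}
Here the subscript $0$ denotes values at $t=0$. Theorem \ref{T1}i) holds, and the trace determines $(y_0,U_0,a_0,b_0)$ up to a translation of $\xi$.
\end{proposition}

\begin{proof}
From any positive time the forward flow is unique and locally Lipschitz, by the Oleinik condition. In particular characteristics do not cross. Take two characteristics $\gamma_\pm$ on a short interval $[0,t_1]$, with $\gamma_-(0)<\gamma_+(0)$. The set $\mathcal C$ of characteristics between them is compact and totally ordered. By Peano's theorem its members cover the region between $\gamma_-$ and $\gamma_+$. For $\gamma\in\mathcal C$ and $t>0$ let
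\[
\Lambda_t(\gamma):=\int_{\gamma_-(t)}^{\gamma(t)}\big(1+(u_x)_+^2\big)\,dx .
\]
Apply Lemma \ref{L_family} to the flows from positive times. Then \eqref{onesided} gives
\[
|\partial_t\Lambda_t(\gamma)|\le\int_{\gamma_-(t)}^{\gamma_+(t)}|u_x|\,dx+CP(t,0)\Lambda_t(\gamma_+).
\]
By Gronwall's lemma, used backwards, $\Lambda_t(\gamma_+)$ is bounded. The right-hand side is therefore integrable, and $\Lambda_t\to\Lambda_0$ uniformly on $\mathcal C$. Consequently $\Lambda_0$ is continuous and maps $\mathcal C$ onto $[0,\Lambda_0(\gamma_+)]$. For $\gamma\le\tilde\gamma$ the inequality in \eqref{onesided} gives
\[
\tilde\gamma(t)-\gamma(t)\le\Lambda_t(\tilde\gamma)-\Lambda_t(\gamma)\le C\big(\Lambda_0(\tilde\gamma)-\Lambda_0(\gamma)\big).
\]
So $\xi=\Lambda_0(\gamma)$ is a label on which $\gamma$ depends in a Lipschitz way, and Lemma \ref{L_family} applies with $t_0=0$. Letting $t\to0$ in $\int_0^\xi(a^2+b_+^2)\,d\xi'=\Lambda_t(y(\cdot,\xi))$ gives \eqref{norm}.

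Differences of labels depend only on the germs of the characteristics at $t=0$. Sending $\gamma_\pm(0)\to\pm\infty$, we thus label all characteristics by $\R$. The Oleinik condition carries the Lipschitz bound to later times.

By \eqref{rep}, $u_0\in W^{1,1}_{loc}$. Writing $\#$ for the push-forward, we have as $t\to0$
\[
(u_x)_+^2\,dx=y(t,\cdot)_\#(b_+^2\,d\xi)\rightharpoonup (y_0)_\#((b_0)_+^2\,d\xi)=(u_0')_+^2\,dx+\sigma,\qquad\sigma:=(y_0)_\#(\mathbf 1_{\{a_0=0\}}d\xi).
\]
The measure $\sigma$ is singular, because $y_0$ maps $\{y_0'=0\}$ to a null set. Finally \eqref{norm} says that $(y_0)_\#d\xi=dx+\mu_0$. This determines $y_0$ up to translation, and then
\begin{equation}\label{data}
U_0=u_0(y_0),\qquad a_0=\sqrt{y_0'},\qquad b_0=u_0'(y_0)a_0\ \text{ if }a_0>0,\qquad b_0=1\ \text{ if }a_0=0 .
\end{equation}
\end{proof}

If $\sigma=0$, then $y_0^{-1}$ is locally absolutely continuous. We may then use the initial position as the label, with $(a_0,b_0)=(1,u_0')$. For $t_0>0$ the solution $u(t_0+\cdot,\cdot)$ always has $\sigma=0$, by the Oleinik condition.

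\begin{lemma}\label{L_local}
Let $u$ be an Oleinik solution. Suppose that $\nu(R+10)\le K$ and that $|u|\le K$ on $[0,T_1]\times[-R-10,R+10]$. Then, for $|x|\le R$ and $0<t\le T_1$, with an absolute constant $C$,
\[
u_x\le3K+\frac2t\ \text{ a.e.},\qquad\int_{x-3}^{x+3}\big((u_x)_+^2+K|u_x|\big)\le CK^2,\qquad\int_t^{\min(t+1/K,T_1)}P(s,x)\,ds\le CK .
\]
\end{lemma}

\begin{proof}
By scaling let $K=1$. Along a particle, $q=b/a$ satisfies $\dot q=f-q^2/2\le(1-q^2)/2$. Looking back for a time $\min(t,1)$ we get $u_x\le1+2/\min(t,1)$ on $[-R-3,R+3]$. This bounds the integral of $(u_x)_+^2$ for $t\ge1$. For $t\le1$ it is bounded by \eqref{onesided}. Also $\int|u_x|\le2\int(u_x)_++2$.

For the last estimate use a representation starting at time $t$. Let $I$ be the interval of labels between characteristics issuing from $x\pm2$. For one unit of time $y(s,I)$ has length at least $2$ and lies in $[x-3,x+3]$. Hence $\int_Ia|b|\le C_1$, and the set $I_s=\{\xi\in I:b+C_1a>0\}$ satisfies $\int_{I_s}a^2\ge1$. On $I_s$ we have $b^2\le b_+^2+C_1^2a^2$, so
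\[
\frac d{ds}\int_I(ab+C_1a^2)_+\,d\xi=\int_{I_s}\big(\tfrac12b^2+C_1ab+fa^2\big)\,d\xi\le C-e^{-3}P(s,x).
\]
Integration in $s$ finishes the proof.
\end{proof}

\section{Convergence lemmas}\label{S3}

Write an unbroken particle as $a=\sqrt m\sin\phi$, $b=-\sqrt m\cos\phi$, with $0<\phi\le\pi$. For a broken one put $m=\phi=0$. With $\hat f=f+\frac12$, system \eqref{part} becomes
\begin{equation}\label{polar}
\dot\phi=-\tfrac12+\hat f\sin^2\phi,\qquad\dot m=-\hat f\,m\sin2\phi .
\end{equation}
The area $\rho:=m\phi$ of the rectangle $[0,\phi]\times[0,m]$ is comparable to $a^2+b_+^2+a|b|$, which is the quantity controlled by Lemma \ref{L_local}. We measure the distance between two particles by the area $D$ of the symmetric difference of their rectangles. Denoting differences by $\delta$, we have
\[
D=|\delta m|\,\phi_2+m_1(\phi_1-\phi_2)\qquad\text{when }\phi_1\ge\phi_2 .
\]

\begin{lemma}\label{L_part}
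Consider two particles on $[0,\theta]$, driven by $f_1,f_2$, with $\theta+\int_0^\theta|f_i|\le C_0$. Let $\Delta=\int_0^\theta|\delta f|$ and $\bar\rho=\rho_1(0)+\rho_2(0)$. With constants depending only on $C_0$,
\begin{gather}
c\phi_i(0)-t/2\le\phi_i(t)\le C\phi_i(0)-ct\quad\text{until breaking},\qquad\rho_i(t)+\int_0^\theta m_i\,dt\le C\rho_i(0),\label{pa}\\
|\delta(a^2)|+|\delta(ab)|+|\delta(b_+^2)|+D\le C\big(D(0)+\Delta\bar\rho\big)\quad\text{on }[0,\theta],\label{pb}\\
\int_0^\theta|\delta(b^2)|\,dt\le C\big(D(0)+\theta\Delta\bar\rho\big).\label{pc}
\end{gather}
\end{lemma}

\begin{proof}
Gronwall's lemma in \eqref{polar} gives the bounds on $\phi_i$, and $m_i\le Cm_i(0)$. In particular a particle lives for a time at most $C\phi_i(0)$. This proves \eqref{pa}.

The function $D$ is locally Lipschitz in $(m_i,\phi_i)$ and does not depend on $m_i$ when $\phi_i=0$. So it is absolutely continuous in time. When $\phi_1\ge\phi_2>0$, its derivative is at most the sum of the following four terms:
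\begin{align*}
|\delta\dot m|\phi_2&\le2|\delta f|m_1\phi_1^2+C|\hat f_2|D,&|\delta m|\dot\phi_2&\le-\tfrac12|\delta m|+|\hat f_2|D,\\
\dot m_1(\phi_1-\phi_2)&\le|\hat f_1|D,&m_1(\dot\phi_1-\dot\phi_2)&\le|\delta f|m_1\phi_1^2+|\hat f_2|D .
\end{align*}
When the second particle is broken, $D=m_1\phi_1$ and $\dot D\le-\frac12m_1+2|\hat f_1|D$. By symmetry and Gronwall's lemma,
\begin{equation}\label{pd}
\sup D+\int_0^\theta|\delta m|\,dt\le CD(0)+C\Delta\,(m_1\phi_1^2+m_2\phi_2^2)(0).
\end{equation}
Each of $a^2$, $ab$, $b_+^2$ has the form $m\psi(\phi)$ with $\psi$ Lipschitz and $\psi(0)=0$. Their differences are therefore at most $CD$, and \eqref{pb} follows.

Since $b^2=m-a^2$, it suffices to prove \eqref{pc} for $\delta m$. Insert a third particle that has the initial state of the second and is driven by $f_1$. By \eqref{pd} this reduces the claim to equal initial states. If $\phi(0)\le\theta/c$, we use \eqref{pd} directly. Otherwise $\phi_i\ge c\phi(0)/2$ on $[0,\theta]$. Then $|\delta m|\le CD/\phi(0)\le C\Delta\bar\rho$ by \eqref{pd}, and we integrate in time.
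\end{proof}

The factor $\theta$ in \eqref{pc} is what closes the next argument. Note that the characteristics of a sublinear solution can be continued indefinitely, forwards and backwards, within $[0,T)$.

\begin{proposition}\label{P_conv}
Let $u^n$ be Oleinik solutions such that $|u^n(t,x)|+\nu_n(|x|)\le K(|x|)$ for $t\le T_1$, where $K\ge1$ is nondecreasing and $K(R)=o(R)$. Take representations with $y^n(t,\R)=\R$. Suppose that at $t=0$:
\begin{itemize}
\item $y^n$ and $U^n$ converge locally uniformly, and the limit of $y^n$ is onto;
\item $(a^n,b^n)$ converges a.e., and the $\rho^n$ are locally equi-integrable.
\end{itemize}
Then $y^n$ and $U^n$ converge locally uniformly on $[0,T_1]\times\R$, and $f^n(\cdot,y^n(\cdot,\xi))$ converges in $L^1(0,T_1)$ for every $\xi$.
\end{proposition}

\begin{proof}
Fix a large $R$ and rescale by $\lambda=1/K(2R)$. The solutions and their sizes are now at most $1$ on $[-2R,2R]$, and the time interval has length $o(R)$. For two members $u_1,u_2$ of the sequence put
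\[
d(t,x):=\sup_{I(t,x)}\big(|\delta y|+|\delta U|\big)+\int_{I(t,x)}D\,d\xi,\qquad I(t,x):=\{\xi:|y_1(t,\xi)-x|\le1\}.
\]
Call them \emph{$L$-close} at time $t$ if $d(t,x)\le e^{(|x|-L)/2}$ for all $|x|\le L$.

\medskip\noindent{\bf Claim:} There are absolute constants $\theta\in(0,1]$ and $C_1$ such that, if $1\le L\le R$ and the solutions are $L$-close at time $t$, then they are $(L-C_1)$-close throughout $[t,t+\theta]$.

\medskip Let $x(\xi)=y_1(t,\xi)$, $J=\{\xi:|x(\xi)|\le L\}=[\xi_-,\xi_+]$ and $\omega(\xi)=e^{(|x(\xi)|-L)/2}$. For $\xi\in J$, both $y_i(s,\xi)$ stay within distance $2$ of $x(\xi)$ during the step. Let $\bar\rho=\rho_1(t)+\rho_2(t)$. By Lemma \ref{L_local}, the integral of $\bar\rho$ over each $J\cap I(t,x)$ is bounded, and Lemma \ref{L_part} applies on $J$ with an absolute $C_0$.

Denote by $P_i$ and $Q_i$ the values of $P$ and $P_x$ along $y_i$. With $h_i=U_i^2a_i^2+\frac12b_i^2$,
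\[
P_i(s,\xi)=\frac12\int_\R e^{-|y_i(s,\xi)-y_i(s,\xi')|}h_i(s,\xi')\,d\xi',
\]
and $Q_i$ is the same integral with the extra factor $\sgn(\xi'-\xi)$. Put
\[
F(\xi):=\int_t^{t+\theta}\big(|\delta P|+|\delta Q|\big)\,ds,\qquad Z:=\sup_JF/\omega<\infty .
\]
On $J$ we then have
\[
|\delta U|+\int|\delta f|\,ds\le C(1+Z)\omega,\qquad|\delta y|\le C(1+\theta Z)\omega .
\]
Lemma \ref{L_part} gives
\[
\int h_i\,ds\le C\bar\rho,\qquad\int|\delta h|\,ds\le CD(t)+C(1+\theta Z)\omega\bar\rho .
\]
The labels beyond $\xi_\pm$ contribute to $P_i$ and $Q_i$ at most $e^{-|y_i(s,\xi_\pm)-y_i(s,\xi)|}P_i(s,\xi_\pm)$. By Lemma \ref{L_local} the time integral of this is at most $C\omega(\xi)$. Altogether,
\[
F(\xi)\le C\omega(\xi)+C\int_Je^{-|x(\xi)-x(\xi')|}\Big[D(t,\xi')+(1+\theta Z)\big(\omega(\xi)+\omega(\xi')\big)\bar\rho(\xi')\Big]d\xi' .
\]
Cover $J$ by the sets $I(t,x)$ and use $\omega(\xi')\le e^{|x(\xi)-x(\xi')|/2}\omega(\xi)$. This yields $Z\le C(1+\theta Z)$, so $Z\le C$ if $\theta$ is small. By \eqref{pb}, $d(s,x)\le Ce^{(|x|-L)/2}$ for $|x|\le L-2$. The claim follows.

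\medskip
If both indices are large, the solutions are $R$-close at $t=0$, by Vitali's theorem. Only $o(R)$ steps are needed, so they stay $R/2$-close. Characteristics with labels in a fixed bounded set remain in $|x|\le o(R)$. Along them $|\delta y|+|\delta U|+\int|\delta f|\,ds\le Re^{-R/5}$. Undoing the scaling costs a factor $K(2R)$. Since $R$ is arbitrarily large, the sequences are Cauchy.
\end{proof}

\section{Riccati barriers}\label{S4}

Let $u$ be an Oleinik solution, labelled as in Proposition \ref{P_rep}. Put $\beta:=Ua-b$, so that $\beta=wa$ where $a>0$. From \eqref{P1} and \eqref{part}, with $W$ evaluated along $y$,
\begin{equation}\label{beta}
\dot\beta=\tfrac12(Wa-U\beta)\quad\text{until breaking},\qquad W_\xi=\beta^2-a^2W .
\end{equation}

\begin{definition}
Let $k>0$. A \emph{$k$-barrier} at a given time is a locally absolutely continuous function $G\ge0$ on an interval of labels such that
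\[
\mathcal E:=G_\xi+a^2G-\frac1{2k}(aG-\beta)_+^2\ge0 .
\]
\end{definition}

Without the positive part, $\mathcal E=0$ is the Riccati form of the spectral problem $\psi_{xx}=(\frac14+\frac{u-u_{xx}}{2k})\psi$, through $\psi_x/\psi=\frac12+\frac{w-G}{2k}$. The other half of the Lax pair suggests that we evolve $G$, for each label, by
\begin{equation}\label{ric}
\dot G=\tfrac12W-(U+k)G+\tfrac12G^2 .
\end{equation}
Nonnegative solutions stay nonnegative, and can cease to exist only by tending to $+\infty$.

\begin{lemma}\label{L_bar}
\begin{enumerate}[i)]
\item A $k$-barrier on a compact interval remains one under \eqref{ric}, as long as the solution exists for all its labels.
\item If $G$ is a $k$-barrier on $[\xi,\xi_1]$ at time $t$, with $x=y(t,\xi)$ and $x+\ell=y(t,\xi_1)>x$, then
\begin{equation}\label{test}
(\cosh\ell-1)\,G(\xi)\le(e^\ell-1)\big(u(t,x)+k\big)-\int_x^{x+\ell}u(t,x')\,dx' .
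\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) The $\xi$-derivatives of the coefficients of \eqref{ric} are integrable in $(t,\xi)$. So $G$ stays absolutely continuous in $\xi$, and we may differentiate the equation. With $z=aG-\beta$, \eqref{beta} gives
\[
\tfrac d{dt}(G_\xi+a^2G)=(G-U-k)(G_\xi+a^2G)+\tfrac12(\beta^2-a^2G^2),\qquad\dot z=\tfrac12(G-U)z-kaG .
\]
Just before breaking $z<0$, so $z_+$ is absolutely continuous. Since $aG-z_+=\min(aG,\beta)$, we obtain
\[
\dot{\mathcal E}=(G-U-k)\,\mathcal E+\tfrac12\big(\beta^2-\min(aG,\beta)^2\big).
\]
The last term is nonnegative because $aG\ge0$.

ii) Let $\varphi(x')=\cosh(x+\ell-x')-1$ and $\chi=\varphi-\varphi'=e^{x+\ell-x'}-1$. Then $\chi^2=2e^{x+\ell-x'}\varphi$. By Young's inequality, with $\varphi,\chi$ evaluated at $y$,
\[
(\varphi G)_\xi\ge\frac\varphi{2k}z_+^2-\chi a^2G\ge\chi az-ke^{x+\ell-y}a^2-\chi a^2G=-\chi a\beta-ke^{x+\ell-y}a^2 .
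\]
Integration gives $\varphi(x)G(\xi)\le\int_x^{x+\ell}\chi\,(u-u_x)\,dx'+k(e^\ell-1)$. Now integrate by parts, using $\chi+\chi'=-1$.
\end{proof}

\begin{proposition}\label{P_bar}
Let $\gamma$ be a characteristic and $\Gamma\ge\gamma$ a $C^1$ curve on $[0,t]$, with $\dot\Gamma\le u(s,\Gamma)-2k$. Consider the labels, starting from that of $\gamma$, for which $y\le\Gamma$.
\begin{enumerate}[i)]
\item A $k$-barrier on these labels at time $0$ evolves into a $k$-barrier on those that remain at time $t$.
\item If $\gamma(0),\Gamma(0)\in[-R,R]$ and $k\ge5\nu(R)$, then for $\gamma(t)\le x<x+\ell\le\Gamma(t)$
\begin{equation}\label{lower}
u(t,x)\ge-k+\frac1{e^\ell-1}\int_x^{x+\ell}u(t,x')\,dx' .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
i) Characteristics cross $\Gamma$ only from left to right. So every point between $\gamma$ and $\Gamma$ is joined to time $0$ by a characteristic lying between them. The corresponding pairs $(s,\xi)$ form a compact set, and the blow-up time of \eqref{ric} is lower semicontinuous in $\xi$. If blow-up occurs in this set, it therefore occurs at a first time $t^*>0$, for some label $\xi^*$.

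For this label $H=1/G$ satisfies $\dot H=-\frac12+(U+k)H-\frac12WH^2$ and $H(t^*)=0$. Since $W$ is integrable in time,
\[
(t^*-s)\,G(s,\xi^*)\to2\qquad\text{as }s\uparrow t^* .
\]
On the other hand, the continuity of $u$ gives $\Gamma(s)-y(s,\xi^*)\ge\ell:=\frac32k(t^*-s)$ for $s$ close to $t^*$. By \eqref{test}, $\frac12\ell^2G(s,\xi^*)\le k\ell+o(\ell)$. This means $(t^*-s)G(s,\xi^*)\le\frac43+o(1)$, a contradiction.

ii) By i) and \eqref{test} it is enough to find an initial barrier. Let $\xi_\gamma$ be the label of $\gamma$ and put
\[
G(\xi)=\frac k4+\frac1k\int_{\xi_\gamma}^\xi e^{y_0(\xi')-y_0(\xi)}(-\beta_0)_+^2\,d\xi' .
\]
Since $(-\beta)_+^2\le2U^2a^2+2b_+^2$, the integral is at most $\big(2+\frac2{1-e^{-2}}\big)\nu(R)^2\le k^2/4$. Thus $G\le k/2$, and
\[
G_\xi+a_0^2G=\frac k4a_0^2+\frac1k(-\beta_0)_+^2\ge\frac1k\big(a_0^2G^2+(-\beta_0)_+^2\big)\ge\frac1{2k}(a_0G-\beta_0)_+^2 .\qedhere
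\]
\end{proof}

Write $M(t,R):=\max\{|u(s,x)|:s\le t,\ |x|\le R\}$.

\begin{corollary}\label{C_loc}
Let $0<T_1<T$ and $\nu\le\kappa$, where $\kappa\ge1$ is nondecreasing and $\kappa(R)=o(R)$. There is $R_0=R_0(\kappa,T_1)$ such that, for $t\le T_1$ and $R\ge R_0$,
\begin{equation}\label{descent}
M(t,4R)\le R/T_1\quad\Longrightarrow\quad M(t,R)\le6\kappa(4R)\le R/(4T_1).
\end{equation}
If $u$ is sublinear, then $M(T_1,R)\le6\kappa(4R)$ for all $R\ge R_0$, and $\sup|u|\le5\sup\nu$.
\end{corollary}

\begin{proof}
Choose $R_0$ so that $6\kappa(4R)\le R/(4T_1)$ and $R^2\le T_1(e^R-1)$ for $R\ge R_0$. Apply \eqref{lower} with $k=5\kappa(4R)$, $\ell=R$, $\Gamma(s)=4R-2Rs/T_1$ and a characteristic $\gamma$ starting at $-2R$. For $|x|\le R$ this gives
\[
u\ge-k-\frac{R^2}{T_1(e^R-1)}\ge-6\kappa(4R).
\]
Reflection gives the upper bound. The conclusion of \eqref{descent} is its hypothesis at the scale $R/4$, so the implication can be iterated downwards. For a sublinear solution the hypothesis holds at all large scales. For the last assertion repeat the argument with a fixed $k>5\sup\nu$ and let $R\to\infty$.
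\end{proof}

\section{Backward curves and growth of solutions}\label{S5}

If nothing is known about the growth of $u$, the curves $\gamma$ and $\Gamma$ have to be constructed. We use the potential
\[
V(t,x):=\int_0^xu_0\,dx'-\int_0^t\big(P+\tfrac12u^2\big)(s,x)\,ds .
\]
It satisfies $V_x=u$ and, by \eqref{P2}, $V_t\le-V_x^2$.

\begin{lemma}\label{L_V}
For every weak solution and $0\le t<T_2<T$,
\[
V(T_2,0)-\frac{x^2}{4(T_2-t)}\le V(t,x)\le\int_0^xu_0\,dx' .
\]
In particular $T\le1/2$ if $u_0=-x$.
\end{lemma}

\begin{proof}
The upper bound is clear. The lower one is the Hopf-Lax inequality. Indeed, along the segment from $(t,x)$ to $(T_2,0)$, which has speed $c=-x/(T_2-t)$, we have $\frac d{ds}V\le-u^2+cu\le c^2/4$.
\end{proof}

\begin{lemma}\label{L_back}
Let $u$ be a weak solution. Let $t\le1$, $k\ge1$, $r\ge1$, $B\ge r+1$ and $R\ge20kBe^{5kt}$. Suppose that $|u_0|\le k$ on $[-R-1,R+1]$ and $|V(t,\cdot)|\le B$ on $[-r-1,r+1]$. Then there are curves $\gamma\le\Gamma$ on $[0,t]$, with values in $[-R,R]$, such that
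\[
\dot\gamma=u(s,\gamma),\qquad\dot\Gamma=u(s,\Gamma)-2k,\qquad\gamma(t)\le-r,\qquad\Gamma(t)\ge r .
\]
\end{lemma}

\begin{proof}
By \eqref{P1},
\begin{equation}\label{Vu}
(\partial_t+u\partial_x)(V\pm u)=\tfrac12u^2-(P\pm P_x)\le0 .
\end{equation}
By Lemma \ref{L_cont} this holds along every characteristic. The mean value theorem gives $x_0\in[-r-1,-r]$ with $|u(t,x_0)|\le2B$. Along a backward characteristic $\gamma$ from $(t,x_0)$ we then have $|u|\le3B+V\le3B+k|\gamma|$, as long as $|\gamma|\le R$. Hence $|\gamma|\le4Be^{kt}<R$ on $[0,t]$.

To construct $\Gamma$, solve $\dot X=u^\eps(s,X)-2k$ backwards from $X(t)=x\in[r,r+1]$, until $X$ leaves $(-R,R)$. For small $\eps$ we have $u^\eps-2k<u$ there, so $X\ge\gamma$. Let
\[
J(s,x)=\partial_xX(s)=\exp\Big(-\int_s^tu^\eps_x\,ds'\Big).
\]
By \eqref{Vu} and \eqref{comm}, the derivative of $V^\eps+u^\eps$ along $X$ is at most $-2k(u^\eps+u^\eps_x)$, up to an error whose integral is at most $1$. Integrating from $s$ to $t$, and using $\int_s^tu^\eps\ge x-X(s)\ge-|X(s)|$, we get
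\begin{equation}\label{back1}
-u^\eps(s,X)\le V^\eps(s,X)-V^\eps(t,x)+2k|X|+1+\big[2k\log J-u^\eps(t,x)\big].
\end{equation}

We choose $x$ so that the bracket is controlled. Let $\bar u$ be the mean of $u^\eps(t,\cdot)$ over $[r,r+1]$, so that $|\bar u|\le2B+1$. Put
\[
g(x)=e^{(u^\eps(t,x)-\bar u)/(2k)},\qquad j(s,x)=Je^{-|X|}/g(x),
\]
with $j=0$ once the curve has left $(-R,R)$. Jensen's inequality gives $\int_r^{r+1}g\ge1$. A change of variables gives $\int_r^{r+1}gj\,dx\le2$ for each $s$. So there is an $x$ with $\int_0^tj\,ds\le2$.

The bracket equals $2k\log j+2k|X|-\bar u$, and $\log j\le j$. Also $V^\eps(s,X)\le k(|X|+1)$ and $|V^\eps(t,x)|\le B+1$. Thus \eqref{back1} gives
\[
-\dot X\le5k|X|+2kj+9kB .
\]
By Gronwall's lemma $X\le14kBe^{5kt}<R$, so the chosen curve reaches time $0$. A uniform limit of these curves, along a sequence $\eps\to0$, is the required $\Gamma$.
\end{proof}

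\begin{proposition}\label{P_sub}
Under the assumptions of Theorem \ref{T2}i), every Oleinik solution with $\nu\le\kappa$ is sublinear.
\end{proposition}

\begin{proof}
Fix $T_1<T$. By Lemma \ref{L_V}, $|V(t,x)|\le C_*(1+x^2)$ for $t\le T_1$. Let $R\ge R_0$ be a power of $4$, and call $(t,R)$ \emph{good} if $M(t,R)\le6\kappa(4R)$. Every $(0,R)$ is good. By \eqref{descent}, goodness passes to smaller powers of $4$ down to $R_0$. Put
\[
R_j=4^{8^j},\qquad k_j=C_2\kappa(4R_{j+1}),\qquad\Delta_j=\min\Big(1,\frac{\log R_j}{5k_j}\Big),
\]
where $C_2\ge6$ is a large absolute constant.

\medskip\noindent{\bf Claim:} Let $j$ be large and $k_j\le R_j^{1/2}$. If $t_0\le T_1$ and $(t_0,R_{j+1})$ is good, then so is $(t_1,R_j)$, where $t_1=\min(T_1,t_0+\Delta_j)$.

\medskip Restart the solution at $t_0$, and take $R=R_{j+1}/2$, $r=8R_j$, $B=R_j^3$. By Lemma \ref{L_local}, the size of the new trace on $[-R-1,R+1]$ is at most $k_j/5$. The new potential is $V-V(t_0,0)$, which is bounded by $B$ on $[-r-1,r+1]$. Moreover $20k_jBe^{5k_j\Delta_j}\le20R_j^{9/2}\le R$. So Lemma \ref{L_back} and \eqref{lower} apply at every time in $[t_0,t_1]$. Together with reflection they give
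\[
|u|\le k_j+\frac{2B}{e^{4R_j}-1}\le k_j+1\qquad\text{for }|x|\le4R_j .
\]
The same bound holds before $t_0$, by assumption. Hence $M(t_1,4R_j)\le R_j/T_1$, and \eqref{descent} proves the claim.

\medskip
Since
\[
\int_{4R_{j+1}}^{4R_{j+2}}\frac{dR}{R\kappa(R)}\le\frac{64\,C_2\log R_j}{k_j},
\]
condition \eqref{osg} gives $\sum\Delta_j=\infty$. The indices with $k_j>R_j^{1/2}$ contribute a finite amount, and we discard them. Given a large $j_0$, choose finitely many of the remaining indices $j\ge j_0$ with $\sum\Delta_j\ge T_1$. Apply the claim to them in decreasing order, starting from $t_0=0$. We find that $(T_1,R_{j_0})$ is good. Thus $(T_1,R)$ is good for all large powers of $4$, and $M(T_1,R)=o(R)$.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2}i) and \ref{T3}}\label{S6}

Theorem \ref{T1}i) was proved in Proposition \ref{P_rep}. The rest is divided into three parts:
\begin{itemize}
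\item in Part 1 we prove uniqueness;
\item in Part 2 we construct solutions as limits of finite-energy ones;
\item in Part 3 we identify the initial layer.
\end{itemize}

\noindent{\bf Part 1.} By Proposition \ref{P_rep}, two sublinear Oleinik solutions with the same trace have representations with the same initial values. Apply Proposition \ref{P_conv} to the sequence that alternates between them. It shows that their $y$ and $U$ coincide, so the solutions coincide. Under \eqref{osg}, Proposition \ref{P_sub} removes the assumption of sublinearity.

\medskip\noindent{\bf Part 2.} Let $(u_0,\sigma)$ be admissible, with $\nu(R)=o(R)$. Define a nondecreasing $y_0$ by $(y_0)_\#d\xi=dx+\mu_0$, and $U_0,a_0,b_0$ by \eqref{data}. Since $\sigma$ is singular, \eqref{norm} holds. Put
\[
(a_0^n,b_0^n)=\begin{cases}(a_0,\max(b_0,-n))&\text{if }a_0\ge1/n,\\ \big(1/n,\sqrt{1-n^{-2}}\big)&\text{if }a_0<1/n.\end{cases}
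\]
These pairs satisfy \eqref{norm}, converge to $(a_0,b_0)$ a.e., and have $\rho_0^n\le C(1+a_0|b_0|)\in L^1_{loc}$. Integrating \eqref{rep} from $\xi=0$, with the values $y_0(0)$ and $U_0(0)$, gives $y_0^n\to y_0$ and $U_0^n\to U_0$ locally uniformly. The function $U_0^n\circ(y_0^n)^{-1}$ is Lipschitz. Cut it off between $|x|=L_n$ and $|x|=L_n+1$, where $L_n\to\infty$ slowly enough. We obtain $u_0^n\in H^1$ with $\nu_n(R)\le C(1+\nu(R+2))$. On any bounded set of labels the cut-off has no effect for large $n$.

Let $u^n$ be the solutions of \cite{XZ}, which satisfy \eqref{classical}. They are bounded, so Corollary \ref{C_loc} gives a common sublinear bound on each $[0,T_1]$. By Proposition \ref{P_conv}, $y^n\to y$ and $U^n\to U$ locally uniformly, and the driving terms converge in $L^1(0,T_1)$. Let $(a,b)$ be the particles driven by the limit, starting from $(a_0,b_0)$. Lemma \ref{L_part} and dominated convergence give
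\[
(a^n)^2\to a^2,\quad a^nb^n\to ab\quad\text{in }L^1_{loc}(d\xi)\text{ for every }t,\qquad(b^n)^2\to b^2\quad\text{in }L^1_{loc}(dt\,d\xi).
\]
Hence \eqref{rep} holds, and $U(t,\cdot)$ is constant wherever $y(t,\cdot)$ is. The map $(t,\xi)\mapsto(t,y)$ is continuous, proper and onto. So $u(t,y):=U$ defines a continuous sublinear function, and $u^n\to u$ locally uniformly.

For $t>0$ we have $b=0$ wherever $a=0$. Therefore $u_x^2\,dx=y(t,\cdot)_\#(b^2d\xi)$, and $(u_x^n)^2\rightharpoonup u_x^2$ as measures on $[0,T_1]\times\R$. Lemma \ref{L_local} and \eqref{P2} give
\[
\int_0^{T_1}\!\!\int_{x-1}^{x+1}(u_x^n)^2\,dx'\,dt\le C(1+x^2)
\]
uniformly in $n$. Thus the tails of the convolution are uniformly small, $P^n\to P$ in distributions, and $u$ is a weak solution. The bound on $u_x$ from Lemma \ref{L_local} passes to the limit. Finally, as $t\to0$,
\[
(u_x)_+^2\,dx=y(t,\cdot)_\#(b_+^2d\xi)\rightharpoonup(y_0)_\#((b_0)_+^2d\xi)=\mu_0 .
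\]
So $u$ has the prescribed trace. The bound on $\sup|u|$ is in Corollary \ref{C_loc}. Theorems \ref{T1} and \ref{T2}i) are proved.

\medskip\noindent{\bf Part 3.} In the setting of Theorem \ref{T3}, Corollary \ref{C_loc} and Lemma \ref{L_local} apply uniformly in $n$. Label the characteristics by their initial position $x$, so that $(a_0^n,b_0^n)=(1,g^n)$ with $g^n=(u_0^n)'$. The $g^n$ are bounded in $L^1_{loc}$, so $g\in L^1_{loc}$. Choose $M_n\to\infty$ so slowly that $\max(g^n,-M_n)\to g$ in $L^1_{loc}$, and let $t_n=M_n^{-1/2}$.

By \eqref{pa}, on any bounded set all particles with $g^n<-M_n$ have broken by time $t_n$, once $n$ is large. Hence
\[
\rho^n(t_n)\le C\big(1+(g^n_+)^2+|\max(g^n,-M_n)|\big),
\]
and these functions are locally equi-integrable.

The impulses $\Pi^n(x)=\int_0^{t_n}P^n(t,x)\,dt$ satisfy $|\Pi^n_x|\le\Pi^n\le C(1+x^2)$. Along a subsequence they converge locally uniformly to some $\Pi$. On $[0,t_n]$ we have $y^n\to x$, so \eqref{P2} gives $\int_0^{t_n}f^n(t,y^n)\,dt\to-\Pi(x)$, with $\int_0^{t_n}|f^n(t,y^n)|\,dt$ bounded. It follows from \eqref{part} that
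\[
(a^n,b^n)(t_n,x)\to(1,g(x)-\Pi(x))\qquad\text{for a.e. }x .
\]
By Vitali's theorem, along a further subsequence $U^n(t_n,\cdot)$ converges locally uniformly to a function $\bar u_0$ with $\bar u_0'=g-\Pi$. This function is admissible and has sublinear size.

Integrating \eqref{CH} over $[0,t_n]$ gives $\bar u_0=u_0-\Pi'$. Comparing derivatives we find $\Pi-\Pi''=\eta$. This is a nonnegative measure, because $\Pi^n-\Pi^n_{xx}\ge0$. Since $\Pi$ has polynomial growth, $\Pi=\frac12e^{-|x|}*\eta$. In particular the limit does not depend on the subsequence.

Let $\bar u$ be the sublinear dissipative solution with datum $\bar u_0$. Apply Proposition \ref{P_conv} to the sequence $u^n(t_n+\cdot,\cdot)$, interlaced with $\bar u$. It gives $u^n(t_n+\cdot,\cdot)\to\bar u$ locally uniformly, and hence the asserted convergence for $t>0$. If $\eta=0$, then $\Pi=0$. The variation of $U^n$ on $[0,t_n]$ then tends to zero locally uniformly, and the convergence extends to $t=0$. \qed

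\section{A wave entering from infinity and proof of Theorem \ref{T2}ii)}\label{S7}

We construct a solution in which an antipeakon enters from $+\infty$ at time zero and slows down by absorbing peakons. It is easier to build in reversed time, where a peakon accelerates by emitting antipeakons. The next lemma describes one emission. The absence of breaking for this sign pattern is classical for smooth solutions \cite{Co}.

\begin{lemma}\label{L_peak}
Let $v_0=\sum_{i=1}^Np_ie^{-|x-x_i|}$, where $x_1<\dots<x_N$ and $p_i<0$ for $i<N$. Let $\sigma$ be a positive multiple of $\delta_{x_N}$. In the bounded Oleinik solution $v$ with trace $(v_0,\sigma)$ no particle breaks. At positive times $v$ is a sum of $N+1$ peakons, of which the first $N$ are negative. The last peak is the rightmost characteristic from $x_N$, and $w\le0$ to its left. Moreover $v_x\ge-|v|$.
\end{lemma}

\begin{proof}
The data $(a_0,b_0)$ are bounded and piecewise Lipschitz. They jump at labels $\xi_1<\dots<\xi_{N+1}$, and equal $(0,1)$ on $(\xi_N,\xi_{N+1})$. By \eqref{pa} and Lemma \ref{L_local}, nothing breaks for a time that depends only on $\sup\nu$ and on a lower bound for the slope. During this time $(a,b)$ stays piecewise Lipschitz.

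Since $\partial_\xi f(t,y)=2Uab-P_xa^2$, system \eqref{part} shows that
\[
Ua^4-ab_\xi+ba_\xi=a^4(v-v_{xx})
\]
is constant in time between the jumps. So it is zero. At a jump, the one-sided limits $(a^\pm,b^\pm)$ solve the same linear system, and their Wronskian $a^+b^--a^-b^+$ is constant. At positive times it equals $2a^+a^-$ times the amplitude of the corresponding peakon. It is negative at $\xi_1,\dots,\xi_N$ and positive at $\xi_{N+1}$. This gives the form of $v$.

To the left of the last peak $w=2\sum_{x_i(t)<x}p_i(t)e^{x_i(t)-x}\le0$, and to its right $v_x=-v$. Hence $v_x\ge-|v|$, and the argument can be repeated with a fixed time step.
\end{proof}

Let $X$ be the last peak and $A=v(\cdot,X)$ its height. By \eqref{P1}, and by \eqref{beta} in the form $\frac d{ds}(e^y\beta^2)=e^yWa\beta$,
\begin{equation}\label{rocket}
\dot X=A,\qquad\dot A=\tfrac14W(X),\qquad\frac d{ds}\big(e^XW(X)\big)=\int_{-\infty}^Xe^xWw\,dx\ge-e^X\sup_{x\le X}W^{3/2}.
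\end{equation}
Since $w\le0$, a $k$-barrier on $(-\infty,x^*]$, $x^*\le X$, satisfies $G_x+G\ge(G^2+w^2)/(2k)$. The term $w^2$ gives $W\le2kG$. The term $G^2$ gives $(e^{-x}/G)_x\le-e^{-x}/(2k)$ where $G>0$, and so $G\le2k/(1-e^{-1})\le4k$ for $x\le x^*-1$. Thus
\begin{equation}\label{WG}
W\le2kG\quad\text{for }x\le x^*,\qquad W\le8k^2\quad\text{for }x\le x^*-1 .
\end{equation}

Assume now that \eqref{osg} fails. For $x\ge1$ put
\[
k(x)=\inf_{1\le x'\le x}\kappa(x')(x/x')^{1/4},\qquad k_n=k(n).
\]
The function $k$ is nondecreasing, $1\le k\le\kappa$, and $k(\lambda x)\le\lambda^{1/4}k(x)$ for $\lambda\ge1$. Also $k(x)\ge\min(\kappa(\sqrt x),x^{1/8})$. Hence $\sum1/(nk_n)<\infty$ and $k_n\to\infty$.

\medskip\noindent{\bf Part 1.} We make a peakon escape in finite time. Fix a large integer $n_0$ and start at time $s_{n_0}=0$ from $v=n_0k_{n_0}e^{-|x-n_0|}$. At the time $s_n$ when $X=n$, let $A_n$ be the height of the last peak. Restart the solution by Lemma \ref{L_peak} with
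\[
\sigma=\tfrac12k_nA_n\,\delta_n,
\]
and continue until $X=n+1$. Since $A$ increases, $s_{n+1}-s_n\le1/A_n$.

We show by induction that $A_n\ge n/72$, and that at time $s_n$ there is a $k_n$-barrier on $(-\infty,n]$ with $G(n)\le A_n/4$. For $n=n_0$ take $G=0$. The bound on $A_n$ makes $A_n/k_n$ as large as we wish if $n_0$ is large.

Extend $G$ across the labels of the atom by $G_\xi=1/(2k_n)$. This is a barrier whose last value is at most $A_n/2$. Evolve it by \eqref{ric} on any compact interval of labels that contains all the peaks and ends at the last one. At the last peak \eqref{WG} gives $\dot G\le-AG+\frac12G^2$, and therefore $\dot G\le-\frac34AG$. Since $e^yG$ is nondecreasing in $\xi$, no label blows up. At time $s_{n+1}$ the last value is at most $e^{-3/4}A_n/2\le A_{n+1}/4$. A $k_n$-barrier is also a $k_{n+1}$-barrier, so the barrier part of the induction is complete.

During this stage \eqref{WG} gives $W(X)\le k_nA_n$. As $e^xW$ is nondecreasing, $\sup_{x\le X}W\le3k_nA_n$. At the beginning of the stage $W(X)\ge\frac12k_nA_n$, because of the atom. So by \eqref{rocket},
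\[
e^{X-n}W(X)\ge\tfrac12k_nA_n-e(3k_nA_n)^{3/2}/A_n\ge\tfrac14k_nA_n .
\]
Since $d(A^2)/dX=W(X)/2$, we obtain $k_nA_n/24\le A_{n+1}^2-A_n^2\le k_nA_n/2$. Hence
\[
k_n/72\le A_{n+1}-A_n\le k_n/4 .
\]
This closes the induction and gives $cnk_n\le A_n\le nk_n$, with an absolute $c>0$. Consequently $S:=\lim s_n\le\sum_{n\ge n_0}1/A_n\le1/8$ if $n_0$ is large.

\medskip\noindent{\bf Part 2.} We show that the emitted waves stay small. Write $\langle x\rangle=\max(x,n_0)$. Suppose that $v\ge-\langle x\rangle$ on $[0,s^*]\times\R$ for some $s^*<S$, as is true for small $s^*$. For $s_n\le s\le s^*$ the line
\[
\Gamma_n(s)=n-1-2n(s-s_n)
\]
stays in $[n/2+1,n-1]$ and satisfies $\dot\Gamma_n\le v-2k_n$. No later atom is inserted to its left. Proposition \ref{P_bar}i), applied stage by stage, shows that the $k_n$-barrier from time $s_n$ persists to the left of $\Gamma_n$. By \eqref{WG}, $W\le8k_n^2$ for $x\le n/2$ and $s\ge s_n$. For $s<s_n$ the same bound holds for $x\le X-1$, by Part 1. Taking $n=\lceil2\langle x\rangle\rceil$ we get
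\begin{equation}\label{wake}
W(s,x)\le Ck(\langle x\rangle)^2\qquad\text{for }x\le X(s)-1 .
\end{equation}

For $x\le X$ we have $v(x)=Ae^{x-X}+\int_x^Xe^{x-x'}w\,dx'$. By \eqref{wake}, the part of the integral with $x'\le X-1$ is at least $-Ck(\langle x\rangle)$. During stage $n$ the remaining part is at least $-Ce^{x-X}\sqrt{k_nA_n}\ge-Ae^{x-X}$. Therefore, for all $x$,
\begin{equation}\label{vb}
-Ck(\langle x\rangle)\le v(s,x)\le Ae^{-|x-X|},
\end{equation}
with an absolute $C$. For large $n_0$ this gives $v\ge-\langle x\rangle/2$. Since $v$ is uniformly continuous on $[0,s']\times\R$ for every $s'<S$, the bounds \eqref{wake} and \eqref{vb} hold for all $s<S$.

\medskip\noindent{\bf Part 3.} We reverse time. By \eqref{wake}, \eqref{vb} and the bounds on $A$ and $W(X)$, the integral $\int e^{-|x|}(v^2+v_x^2)\,dx$ is bounded on $[0,S)$. So $P$ is locally bounded. To the left of $X$ we have $v_{xx}\ge v$. Hence $|v_x(s,x)|\le C\sup_{|x'-x|\le1}|v(s,x')|$ for $x\le X-1$. By the equation, $v$ extends to a locally Lipschitz function on $[0,S]\times\R$, and $|v|+|v_x|\le Ck(\langle x\rangle)$ at time $S$.

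Put $u(t,x)=-v(S-t,x)$ for $0\le t\le S$. At $t=S$ this is a single antipeakon, and we continue it as a travelling wave. Then $u$ is a global weak solution with $u_x\le|u|$. Its slope is locally bounded above up to $t=0$, so $u$ is dissipative. Its datum is locally Lipschitz and has $\nu\le C'\kappa$ for some $C'$. By scaling we may assume that $\nu\le\kappa$.

Finally, $A_n/n\ge ck_n\to\infty$ and $S-s_n\to0$. So $u$ is not sublinear on any interval $[0,t]$, $t>0$. It therefore differs on each such interval from the dissipative solution given by Theorem \ref{T1}. \qed

\begin{thebibliography}{99}
\bibitem{BCZ} A. Bressan, G. Chen, Q. Zhang, \emph{Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics}, Discrete Contin. Dyn. Syst. 35 (2015), 25--42.
\bibitem{BC} A. Bressan, A. Constantin, \emph{Global dissipative solutions of the Camassa-Holm equation}, Anal. Appl. 5 (2007), 1--27.
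\bibitem{CH} R. Camassa, D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.
\bibitem{Co} A. Constantin, \emph{Existence of permanent and breaking waves for a shallow water equation: a geometric approach}, Ann. Inst. Fourier 50 (2000), 321--362.
\bibitem{Da} C. Dafermos, \emph{Generalized characteristics and the Hunter-Saxton equation}, J. Hyperbolic Differ. Equ. 8 (2011), 159--168.
\bibitem{EK} J. Eckhardt, A. Kostenko, \emph{The conservative Camassa-Holm flow with step-like irregular initial data}, Proc. Lond. Math. Soc. 130 (2025), e70050.
\bibitem{Gr} K. Grunert, \emph{Uniqueness of dissipative solutions for the Camassa-Holm equation}, J. Differential Equations 412 (2024), 474--528.
\bibitem{GHR} K. Grunert, H. Holden, X. Raynaud, \emph{Global dissipative solutions of the two-component Camassa-Holm system for initial data with nonvanishing asymptotics}, Nonlinear Anal. Real World Appl. 17 (2014), 203--244.
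\bibitem{HR} H. Holden, X. Raynaud, \emph{Dissipative solutions for the Camassa-Holm equation}, Discrete Contin. Dyn. Syst. 24 (2009), 1047--1112.
\bibitem{J1} G. Jamr\'oz, \emph{On uniqueness of dissipative solutions of the Camassa-Holm equation}, arXiv:1611.00333.
\bibitem{J2} G. Jamr\'oz, \emph{On measures of accretion and dissipation for solutions of the Camassa-Holm equation}, arXiv:1611.10129.
\bibitem{LP} J. M. Lee, S. Preston, \emph{Local well-posedness of the Camassa-Holm equation on the real line}, Discrete Contin. Dyn. Syst. 37 (2017), 3285--3299.
\bibitem{XZ} Z. Xin, P. Zhang, \emph{On the weak solutions to a shallow water equation}, Comm. Pure Appl. Math. 53 (2000), 1411--1433.
\end{thebibliography}

\end{document}
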